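\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title[A Normalized Mountain Pass Solution by Direct Minimization]
{A Normalized Mountain Pass Solution for a Partially Confined Cubic
Schr\"odinger System by Direct Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

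\begin{document}

\begin{abstract}
We consider the partially confined Schr\"odinger system
\[
\begin{cases}
-\Delta u_1+|y|^2u_1=\lambda_1u_1+\mu_1u_1^3+2\beta u_1u_2^2,\\
-\Delta u_2+|y|^2u_2=\lambda_2u_2+\mu_2u_2^3+2\beta u_1^2u_2,
\end{cases}
\qquad (y,z)\in\R^2\times\R,
\]
with $\mu_1,\mu_2,\beta>0$ and prescribed masses $\|u_i\|_2^2=\eps\rho_i$.
Tang, Sun and Liu [arXiv:2611.05805] proved that for small $\eps$ it has a
positive solution at the mountain pass level. They also showed that this
level is the infimum of the energy on the negative part of the Pohozaev set,
and found its behavior as $\eps\to0$. We give a short proof of their full
theorem. We symmetrize a minimizing sequence in $z$ and pass to the weak
limit in an energy inequality that holds along the dilations of each term.
A comparison with one elongated Gaussian then shows that no mass is lost.
The proof needs no Palais-Smale sequence, no profile decomposition, no
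Pohozaev identity for solutions and no estimate of the Lagrange multipliers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write points of $\R^3$ as $x=(y,z)$, with $y\in\R^2$ and $z\in\R$. We look
for positive solutions of
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u_1+|y|^2u_1=\lambda_1u_1+\mu_1u_1^3+2\beta u_1u_2^2,\\
-\Delta u_2+|y|^2u_2=\lambda_2u_2+\mu_2u_2^3+2\beta u_1^2u_2,
\end{cases}
\qquad x\in\R^3,
\end{equation}
whose masses are prescribed:
\begin{equation}\label{eq:masses}
\|u_1\|_2^2=a_1,\qquad \|u_2\|_2^2=a_2,\qquad a=(a_1,a_2)=\eps\rho.
\end{equation}
The constants $\mu_1,\mu_2,\beta>0$ and the vector $\rho\in(0,\infty)^2$ are
given, $\eps>0$ is small, and $\lambda_1,\lambda_2\in\R$ are among the
unknowns. Such solutions describe standing waves of a two-component attractive
Bose-Einstein condensate in a trap that leaves the $z$ direction free.

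All functions are real valued. We work in the Hilbert space
\[
\cH=\{f\in H^1(\R^3)\mid |y|f\in L^2(\R^3)\},\qquad
\|f\|_{\cH}^2=\|f\|_{H^1}^2+\||y|f\|_2^2,
\]
and denote by $\cS_a$ the set of pairs $u\in\cH^2$ satisfying
\eqref{eq:masses}. Put
\begin{gather*}
K(u)=\sum_{i=1}^2\|\nabla u_i\|_2^2,\qquad
W(u)=\sum_{i=1}^2\||y|u_i\|_2^2,\\
B(u)=\int_{\R^3}\Big(\frac{\mu_1}4u_1^4+\frac{\mu_2}4u_2^4
+\beta u_1^2u_2^2\Big)\dd x .
\end{gather*}
The solutions of \eqref{eq:system}--\eqref{eq:masses} are the critical points
on $\cS_a$ of the energy
\[
E(u)=\tfrac12\big(K(u)+W(u)\big)-B(u).
\]

There are two obstacles to finding them. First, the dilations
$(t\star u)(x)=t^{3/2}u(tx)$ preserve $\cS_a$ and multiply $K,W,B$ by
$t^2,t^{-2},t^3$, so that
\begin{equation}\label{eq:fiber}
E(t\star u)=\frac{t^2}2K(u)+\frac1{2t^2}W(u)-t^3B(u)
\end{equation}
has no lower bound. Second, the problem is invariant under translations in
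$z$, and $\cH$ does not embed compactly in any $L^p(\R^3)$.

For a single equation, Bellazzini, Boussa\"id, Jeanjean and Visciglia
\cite{BBJV} constructed a local minimizer and asked for a second solution at
the mountain pass level. Wei and Wu \cite{WW} found one by a perturbation
argument. Jeanjean and Song \cite{JS} did so for an explicit range of masses,
by approximation from large balls. For systems, Gou \cite{Gou} treated mass
subcritical nonlinearities, and Jia, Li and Luo \cite{JLL} obtained local
minimizers for \eqref{eq:system}--\eqref{eq:masses}.

The mountain pass solution of \eqref{eq:system}--\eqref{eq:masses} is due to
Tang, Sun and Liu \cite{TSL}, whose proof is the only earlier one that we know.
They build a Palais-Smale sequence by Ekeland's principle and split it into
profiles. They use bounds on the multipliers to show that there are finitely
many profiles, glue these together, and estimate the cost of projecting the
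result onto the Pohozaev set. Our purpose is to prove the same theorem without
these steps.

To state it, let
\[
P(u)=K(u)-W(u)-3B(u),\qquad \cQ(u)=2K(u)+2W(u)-9B(u).
\]
The negative part of the Pohozaev set and its level are
\[
\cP_a^-=\{u\in\cS_a\mid P(u)=0,\ \cQ(u)<0\},\qquad
d_\eps=\inf_{\cP_{\eps\rho}^-}E .
\]
With $g(x)=\pi^{-3/4}e^{-|x|^2/2}$, define the endpoints
\[
p_\eps=(\sqrt{a_1}\,g,\sqrt{a_2}\,g),\qquad e_\eps=T_\eps\star p_\eps,\qquad
T_\eps=2+\frac{K(p_\eps)+W(p_\eps)}{B(p_\eps)} .
\]
Let $\Gamma_\eps$ be the set of continuous paths
$\gamma:[0,1]\to\cS_{\eps\rho}$ from $p_\eps$ to $e_\eps$, and let
\[
m_\eps=\inf_{\gamma\in\Gamma_\eps}\max_{s\in[0,1]}E(\gamma(s)).
\]
Finally, let $\cS_\rho^0$ be the set of $v\in H^1(\R^3)^2$ with
$\|v_i\|_2^2=\rho_i$ for $i=1,2$. The free energy and the free level are
\[
E_0=\tfrac12K-B,\qquad
m_0(\rho)=\inf\{E_0(v)\mid v\in\cS_\rho^0,\ K(v)=3B(v)\}.
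\]

\begin{theorem}[{\cite[Theorem~1.1]{TSL}}]\label{thm:main}
Given $\mu_1,\mu_2,\beta>0$ and $\rho\in(0,\infty)^2$, there is $\eps_0>0$,
depending only on these data, with the following property. For
$0<\eps<\eps_0$, problem \eqref{eq:system}--\eqref{eq:masses} has a solution
$u_\eps^-\in\cP_{\eps\rho}^-$ with both components positive, and
\[
E(u_\eps^-)=m_\eps=d_\eps .
\]
Furthermore, for any choice of minimizers $u_\eps^-$ of $d_\eps$,
\begin{equation}\label{eq:limits}
\eps E(u_\eps^-)\to m_0(\rho),\quad
\eps K(u_\eps^-)\to6m_0(\rho),\quad
\eps W(u_\eps^-)\to0\quad\text{as }\eps\to0 .
\end{equation}
\end{theorem}

Our proof of Theorem~\ref{thm:main} does not require the compactness of
arbitrary minimizing sequences. This further result of \cite{TSL} does follow
from the same method, and we prove it last.

\begin{corollary}[{\cite[Corollary~1.2]{TSL}}]\label{cor:compact}
Let $0<\eps<\eps_0$. Every minimizing sequence
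$\{v_n\}\subset\cP_{\eps\rho}^-$ for $d_\eps$ has a subsequence such that
$v_n(y,z+z_n)$ converges in $\cH^2$ for suitable $z_n\in\R$. The limit is a
minimizer, and each of its components is either positive everywhere or negative
everywhere.
\end{corollary}

\begin{remark}
The local minimizers of \cite{JLL} lie in a set $\{K+W\le\chi\}$ with $\chi$
fixed, whereas $K(u_\eps^-)\to\infty$. For small $\eps$, Theorem~\ref{thm:main}
therefore gives a second positive solution.
\end{remark}

The proof rests on one observation. Neither symmetrization nor weak limits
preserve the constraint $P=0$. However, an almost minimizer $u\in\cP_a^-$
satisfies
\[
E(t\star u)\le E(u)-\frac{m_0(\rho)}{2\eps}(t-1)^2
\qquad\text{for all }t\ge\tfrac12,
\]
and this family of inequalities is preserved by Steiner symmetrization in $z$.
It also passes to the weak limit of the symmetrized sequence, with a gain equal
to the total mass lost. Suppose that some mass is lost, and put it back in the
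form of a Gaussian stretched along the $z$ axis. This costs strictly less than
the gain, up to an error $O(\eps)(t-1)^2$ which the quadratic term absorbs. We
obtain a pair in $\cS_a$ whose dilations by factors $t\ge\frac12$ cross the
mountain with energy below $d_\eps$, and this is impossible. The argument needs
no separate treatment of vanishing, of splitting, or of a limit with one zero
component.

Several ingredients come from earlier work. The level estimates of
Section~\ref{sec:levels} are a condensed form of those in
\cite[Section~3]{TSL}: the threshold $W/K=\frac15$, the trial functions and the
four-piece path all appear there. So does the restoration of mass by combining
a long tail with the limit through $(u^2+v^2)^{1/2}$ \cite[Section~5]{TSL}.
Steiner symmetrization and axially stretched test functions were used for
partial confinement in \cite{BBJV,Gou}. Compactness from monotonicity in one
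variable goes back to Lions \cite{Lions} and is central in \cite{JS}. For the
use of dilations and of the Pohozaev set as a natural constraint, see
\cite{Jeanjean,BS}; for direct minimization with relaxed masses, see
\cite{BM,MS}. What we add is the passage to the limit in the whole family of
inequalities above, together with Proposition~\ref{prop:key}. No result of
\cite{TSL} is assumed.

Section~\ref{sec:prelim} collects elementary formulas and classical
inequalities. In Section~\ref{sec:levels} we estimate $d_\eps$ and show that
$m_\eps=d_\eps$. Section~\ref{sec:mass} contains the compactness argument, and
Section~\ref{sec:proof} concludes the proofs.

\section{Variational preliminaries}\label{sec:prelim}

Throughout, $a=\eps\rho$, we write $|b|=b_1+b_2$ for $b\in[0,\infty)^2$, and
\[
\ell=\frac{m_0(\rho)}\eps,\qquad A(u)=K(u)+W(u).
\]
For $u\in\cS_a$ the curve $t\mapsto t\star u$ is continuous in $\cH^2$. By
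\eqref{eq:fiber}, the function $t^{-3}E(t\star u)$ decreases to $-B(u)<0$ as
$t\to\infty$.

For $v\in\cS_\rho^0$, the function $t\mapsto E_0(t\star v)$ has its maximum at
$t=K(v)/(3B(v))$. This is the only $t>0$ for which $t\star v$ satisfies $K=3B$.
Evaluating there gives
\begin{equation}\label{eq:m0}
m_0(\rho)=\inf_{v\in\cS_\rho^0}\frac{K(v)^3}{54B(v)^2},
\end{equation}
which is positive by the Gagliardo-Nirenberg inequality
$\|f\|_4^4\le C\|f\|_2\|\nabla f\|_2^3$. Taking $v=u/\sqrt\eps$ in
\eqref{eq:m0}, we get
\begin{equation}\label{eq:GN}
\Big(\frac{3B(u)}{K(u)}\Big)^2\le\frac{K(u)}{6\ell}\qquad(u\in\cS_a).
\end{equation}

We shall use the shifted energy $F(u)=E(u)-\|u_1\|_2^2-\|u_2\|_2^2$. An
integration by parts in $y$ shows that
\[
F(u)=\frac12\sum_{i=1}^2\big(\|\nabla_yu_i+yu_i\|_2^2
+\|\partial_zu_i\|_2^2\big)-B(u).
\]
The quadratic part is weakly lower semicontinuous, and each dilation is a
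bounded linear map on $\cH^2$ and on $L^4$. Hence, if $u_n\to v$ weakly in
$\cH^2$ and strongly in $L^4$, then
\begin{equation}\label{eq:lsc}
F(t\star v)\le\liminf_{n\to\infty}F(t\star u_n)\qquad\text{for every }t>0 .
\end{equation}

For $b\in[0,\infty)^2$ and $L\ge1$, define the elongated Gaussian pair
\[
G_{b,L}(y,z)=L^{-1/2}g(y,z/L)\,\big(\sqrt{b_1},\sqrt{b_2}\,\big).
\]
Its masses are $b_1$ and $b_2$, and
\begin{equation}\label{eq:gauss}
K(G_{b,L})=|b|\Big(1+\frac1{2L^2}\Big),\qquad W(G_{b,L})=|b|,\qquad
B(G_{b,L})=\frac{c_b}L,
\end{equation}
where $c_b=B(G_{b,1})$ is positive if $b\ne0$. Since $p_\eps=G_{a,1}$, the
definition of $T_\eps$ gives
\begin{equation}\label{eq:ends}
A(p_\eps)=\tfrac52|a|,\qquad
E(e_\eps)\le T_\eps^2\big(\tfrac12A(p_\eps)-T_\eps B(p_\eps)\big)<0 .
\end{equation}

We need two classical operations. For $f\in\cH$, let $f^*(y,\cdot)$ be the
symmetric decreasing rearrangement of $|f(y,\cdot)|$ on $\R$, and put
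$u^*=(u_1^*,u_2^*)$. Then $u^*\in\cH^2$, the $L^p$ norms of each component are
unchanged, and
\begin{equation}\label{eq:steiner}
K(u^*)\le K(u),\qquad W(u^*)=W(u),\qquad B(u^*)\ge B(u).
\end{equation}
The first relation is the P\'olya-Szeg\H{o} inequality
$\|\nabla f^*\|_2\le\|\nabla f\|_2$ for Steiner symmetrization \cite{BrS}. The
other two follow, on each line $\{y\}\times\R$, from equimeasurability and the
Hardy-Littlewood inequality $\int u_1^2u_2^2\le\int(u_1^*)^2(u_2^*)^2$
\cite[Section~3.3 and Theorem~3.4]{LL}.

For $u,v\in\cH^2$, put $(u\oplus v)_i=(u_i^2+v_i^2)^{1/2}$. Then
$u\oplus v\in\cH^2$, the masses add, $W(u\oplus v)=W(u)+W(v)$, and
\begin{equation}\label{eq:oplus}
K(u\oplus v)\le K(u)+K(v),\qquad B(u\oplus v)\ge B(u)+B(v).
\end{equation}
The first inequality is the convexity inequality for gradients
\cite[Theorem~7.8]{LL}. The second follows by expanding the squares; equality
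holds in it only if $u_iv_j=0$ almost everywhere for all $i,j$. By
\eqref{eq:fiber}, we have for every $t>0$
\begin{equation}\label{eq:monotone}
E(t\star u^*)\le E(t\star u),\qquad
E\big(t\star(u\oplus v)\big)\le E(t\star u)+E(t\star v).
\end{equation}

\section{Energy levels and the mountain pass characterization}
\label{sec:levels}

We first enlarge $\cP_a^-$ to a set that every mountain pass path must cross.
For $u\in\cS_a$, let
\[
r(u)=\min\Big\{\frac{W(u)}{K(u)},\frac15\Big\},\qquad
\cM=\big\{u\in\cS_a\mid 3B(u)=(1-r(u))K(u)\big\}.
\]
Since $\cQ=5W-K$ wherever $P=0$, we have
$\cP_a^-=\{u\in\cM\mid r(u)<\frac15\}$. Substituting for $B$ in the energy
gives
\begin{equation}\label{eq:EK}
E(u)\ge\frac{1+5r(u)}6K(u)\quad\text{on }\cM,
\qquad\text{with equality on }\cP_a^- .
\end{equation}

\begin{lemma}\label{lem:barrier}
Let $\eps>0$.
\begin{enumerate}
\item[(i)] If $u\in\cM$, then $K(u)\ge3\ell$ and $E(u)\ge(1+r(u))\ell$.
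\item[(ii)] A continuous path in $\cS_a$ from a point where $K\le3\ell$ to a
point where $E<0$ meets $\cM$. In particular, if $w\in\cS_a$ and
$K(w)\le12\ell$, then $t\star w\in\cM$ for some $t\ge\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\cM$, inequality \eqref{eq:GN} reads $K\ge6(1-r)^2\ell$, and
$6(1-r)^2\ge3$. By \eqref{eq:EK} and $r\le\frac15$,
\[
E/\ell\ge(1+5r)(1-r)^2=1+3r-9r^2+5r^3\ge1+r .
\]
This proves (i). The set $\cM$ is the level set $\{\Theta=1\}$ of the
continuous function $\Theta=3B/K+r$. Where $K\le3\ell$, \eqref{eq:GN} gives
$\Theta\le\frac1{\sqrt2}+\frac15<1$. Where $E<0$, we have $\Theta>\frac32$.
The intermediate value theorem gives (ii). For its last assertion, note that
$K(\frac12\star w)\le3\ell$ and that $E(t\star w)<0$ for large $t$.
\end{proof}

\begin{lemma}\label{lem:level}
For small $\eps$, the set $\cP_a^-$ is nonempty and $d_\eps=\inf_{\cM}E\ge\ell$.
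Moreover, $d_\eps/\ell\to1$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$. Cut off an almost minimizer of \eqref{eq:m0}, renormalize
its masses, and dilate it. This gives a compactly supported $v\in\cS_\rho^0$
with $K(v)=3B(v)$ and $E_0(v)=K(v)/6\le(1+\delta)m_0(\rho)$. The pair
$U(x)=\eps^{-1}v(x/\eps)$ lies in $\cS_a$, and
\[
K(U)=\eps^{-1}K(v)\le12\ell,\qquad B(U)=\eps^{-1}B(v),\qquad
W(U)=\eps^3W(v).
\]
By Lemma~\ref{lem:barrier}, $t\star U\in\cM$ for some $t\ge\frac12$. Since
$E_0(t\star v)\le E_0(v)$,
\[
m_0(\rho)\le\eps\inf_{\cM}E\le E_0(t\star v)+\frac{\eps^4}{2t^2}W(v)
\le(1+\delta)m_0(\rho)+2\eps^4W(v).
\]
As $\delta$ is arbitrary, $\ell^{-1}\inf_{\cM}E\to1$. On
$\cM\setminus\cP_a^-$ we have $r=\frac15$, hence $E\ge\frac65\ell$, so these
points do not affect the infimum when $\eps$ is small.
\end{proof}

We now fix $\eps_0$, once and for all, so that for $0<\eps<\eps_0$
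\begin{equation}\label{eq:small}
\ell\le d_\eps=\inf_{\cM}E<\tfrac{101}{100}\ell,\qquad 10|a|\le\ell .
\end{equation}
From here on, $0<\eps<\eps_0$. We call $u\in\cP_a^-$ an \emph{almost minimizer}
if $E(u)\le\frac{101}{100}\ell$.

\begin{lemma}\label{lem:fiber}
Every almost minimizer $u$ satisfies $K(u)\le7\ell$,
$A(\frac12\star u)\le\frac74E(u)$, and
\begin{equation}\label{eq:margin}
E(t\star u)\le E(u)-\frac\ell2(t-1)^2\qquad\text{for all }t\ge\tfrac12 .
\end{equation}
\end{lemma}

\begin{proof}
Write $K=K(u)$ and $r=r(u)=W(u)/K$. By Lemma~\ref{lem:barrier}(i) and
\eqref{eq:EK}, we have $r\le\frac1{100}$ and $3\ell\le K\le6E(u)\le7\ell$. Thus
$A(\frac12\star u)=(\frac14+4r)K\le\frac74E(u)$. Inserting $W(u)=rK$ and
$3B(u)=(1-r)K$ in \eqref{eq:fiber} and factoring, we find
\[
E(u)-E(t\star u)=\frac K6(t-1)^2
\Big[2t+1-r\Big(2t+4+\frac6t+\frac3{t^2}\Big)\Big].
\]
For $t\ge\frac12$ the bracket is at least $2t(1-r)+1-28r\ge2-29r\ge1$.
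\end{proof}

\begin{proposition}\label{prop:mp}
We have $m_\eps=d_\eps>\max\{E(p_\eps),E(e_\eps)\}$.
\end{proposition}

\begin{proof}
By \eqref{eq:ends} and \eqref{eq:small}, $A(p_\eps)\le\ell/4$ and
$E(e_\eps)<0$. So both endpoints have energy below $d_\eps$, and every path in
$\Gamma_\eps$ meets $\cM$ by Lemma~\ref{lem:barrier}(ii). Hence
$m_\eps\ge d_\eps$.

Any two pairs $f,h\in\cS_a$ with nonnegative components are joined in $\cS_a$
by the continuous arc
\[
\sigma_i(\theta)=\sqrt{a_i}\,
\frac{f_i\cos\theta+h_i\sin\theta}{\|f_i\cos\theta+h_i\sin\theta\|_2},
\qquad 0\le\theta\le\frac\pi2,\quad i=1,2.
\]
The denominator is at least $\sqrt{a_i}$, so the Cauchy-Schwarz inequality
gives $A(\sigma(\theta))\le A(f)+A(h)$.

Let $u$ be an almost minimizer. Taking absolute values, we may assume that its
components are nonnegative. For large $R\ge1$, consider the path
\[
p_\eps\longrightarrow\tfrac12\star u\longrightarrow R\star u
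\longrightarrow R\star e_\eps\longrightarrow e_\eps
\]
made of the following four pieces.
\begin{enumerate}
\item The arc from $p_\eps$ to $\frac12\star u$. On it,
$E\le\frac12A\le\frac18\ell+\frac78E(u)\le E(u)$ by Lemma~\ref{lem:fiber}.
\item The curve $t\star u$, $\frac12\le t\le R$. On it, $E\le E(u)$ by
\eqref{eq:margin}.
\item The curve $R\star\sigma$, where $\sigma$ is the arc from $u$ to $e_\eps$.
On it, $E\le R^2(\frac12\max_\sigma A-R\min_\sigma B)$, which is negative for
large $R$ because $B$ is continuous and positive on the compact arc.
\item The curve $t\star e_\eps$, with $t$ decreasing from $R$ to $1$. On it,
$E\le t^3E(e_\eps)<0$.
\end{enumerate}
Thus $m_\eps\le E(u)$. Taking the infimum over $u$ gives $m_\eps\le d_\eps$.
\end{proof}

\section{Symmetric sequences and the lost mass}\label{sec:mass}

The first lemma is a variant of a compactness result of Lions \cite{Lions}.

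\begin{lemma}\label{lem:compact}
If $\{f_n\}$ is bounded in $\cH$ and $f_n=f_n^*$, then a subsequence converges
weakly in $\cH$ and strongly in $L^4(\R^3)$.
\end{lemma}

\begin{proof}
By the Rellich theorem, it is enough to bound the tails uniformly. For any
$f\in\cH$, the H\"older and Sobolev inequalities give
\begin{equation}\label{eq:ytail}
\int_{|y|>R}f^4\dd x\le\|f\|_{L^2(|y|>R)}\|f\|_6^3\le\frac CR\|f\|_{\cH}^4 .
\end{equation}
If $f=f^*$, then $2|z|f(y,z)^2\le\int_\R f(y,\zeta)^2\dd\zeta$, and so
$\|f(\cdot,z)\|_{L^2(\R^2)}^2\le\|f\|_2^2/(2|z|)$. The planar
Gagliardo-Nirenberg inequality on each slice now yields
\[
\int_{|z|>R}f^4\dd x\le C\int_{|z|>R}\|f(\cdot,z)\|_{L^2(\R^2)}^2
\|\nabla_yf(\cdot,z)\|_{L^2(\R^2)}^2\dd z\le\frac CR\|f\|_{\cH}^4 .\qedhere
\]
\end{proof}

The next proposition is the main step. Its hypotheses pass to weak limits, and
they allow either or both components of $v$ to vanish.

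\begin{proposition}\label{prop:key}
Suppose that $v\in\cH^2$ satisfies $\|v_i\|_2^2\le a_i$ for $i=1,2$,
$K(v)\le7\ell$, and
\begin{equation}\label{eq:key}
F(t\star v)\le d_\eps-|a|-\frac\ell2(t-1)^2\qquad\text{for all }t\ge\tfrac12 .
\end{equation}
Then $v\in\cP_a^-$ and $E(v)=d_\eps$.
\end{proposition}

\begin{proof}
Let $b_i=a_i-\|v_i\|_2^2\ge0$ be the missing masses. Then \eqref{eq:key} says
that
\begin{equation}\label{eq:gain}
E(t\star v)\le d_\eps-|b|-\frac\ell2(t-1)^2\qquad\text{for all }t\ge\tfrac12 .
\end{equation}
Suppose that $b\ne0$. Choose $L\ge1$ with $L>|b|/(2c_b)$, and put $G=G_{b,L}$.
For $t\ge\frac12$ we have $(t-1/t)^2\le9(t-1)^2$, and $9|b|\le\ell$ by
\eqref{eq:small}. Therefore \eqref{eq:gauss} gives
\begin{equation}\label{eq:cost}
\begin{aligned}
E(t\star G)&=|b|+\frac{|b|}2\Big(t-\frac1t\Big)^2
+\frac{t^2}L\Big(\frac{|b|}{4L}-tc_b\Big)\\
&<|b|+\frac\ell2(t-1)^2 .
\end{aligned}
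\end{equation}
The pair $w=v\oplus G$ belongs to $\cS_a$, and
$K(w)\le7\ell+\frac32|b|\le12\ell$. Adding \eqref{eq:gain} and \eqref{eq:cost}
and using \eqref{eq:monotone}, we obtain $E(t\star w)<d_\eps$ for all
$t\ge\frac12$. By Lemma~\ref{lem:barrier}(ii), one of these dilations lies in
$\cM$. This contradicts $d_\eps=\inf_{\cM}E$.

Hence $b=0$ and $v\in\cS_a$. By Lemma~\ref{lem:barrier}(ii) again,
$t\star v\in\cM$ for some $t\ge\frac12$, and then
\[
d_\eps\le E(t\star v)\le d_\eps-\frac\ell2(t-1)^2 .
\]
So $t=1$, $v\in\cM$ and $E(v)=d_\eps<\frac65\ell$. Lemma~\ref{lem:barrier}(i)
gives $r(v)<\frac15$, that is, $v\in\cP_a^-$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{theorem}\label{thm:attained}
The level $d_\eps$ is attained by a pair with nonnegative components. Every
minimizer $u$ solves \eqref{eq:system} for some $\lambda_1,\lambda_2\in\R$. If
its components are nonnegative, they are continuous and strictly positive.
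\end{theorem}

\begin{proof}
\noindent\textbf{Step 1: existence.}
Take almost minimizers $u_n$ with $E(u_n)\to d_\eps$. By \eqref{eq:steiner} and
Lemma~\ref{lem:fiber}, the pairs $u_n^*\in\cS_a$ satisfy $K(u_n^*)\le7\ell$ and
$W(u_n^*)=W(u_n)\le\frac75\ell$. By Lemma~\ref{lem:compact}, a subsequence
converges weakly in $\cH^2$ and strongly in $L^4$ to a pair $v$. Its components
are nonnegative, $\|v_i\|_2^2\le a_i$, and $K(v)\le7\ell$. By
\eqref{eq:monotone} and \eqref{eq:margin},
\[
F(t\star u_n^*)\le E(u_n)-|a|-\frac\ell2(t-1)^2
\qquad\text{for all }t\ge\tfrac12 .
\]
Thus \eqref{eq:lsc} gives \eqref{eq:key}, and $v$ is a minimizer by
Proposition~\ref{prop:key}.

\smallskip\noindent\textbf{Step 2: the equation.}
Let $u$ be a minimizer, and let $\varphi\in\cH^2$ satisfy
$\int u_i\varphi_i\dd x=0$ for $i=1,2$. The formula
$u_i^s=\sqrt{a_i}\,(u_i+s\varphi_i)/\|u_i+s\varphi_i\|_2$ defines a smooth
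curve in $\cS_a$ through $u$ with tangent $\varphi$ at $s=0$. By
\eqref{eq:fiber}, the function $\Phi(t,s)=E(t\star u^s)$ is smooth, and
\[
t\partial_t\Phi=P(t\star u^s),\qquad (t\partial_t)^2\Phi=\cQ(t\star u^s).
\]
At $(1,0)$ the first quantity is zero and the second is negative. The implicit
function theorem gives a smooth function $t(s)$ with $t(0)=1$ and
$t(s)\star u^s\in\cP_a^-$ for small $|s|$. So $\Phi(t(s),s)$ has a minimum at
$s=0$, and
\[
0=P(u)\,t'(0)+E'(u)[\varphi]=E'(u)[\varphi].
\]
As this holds for all such $\varphi$, the pair $u$ is a weak solution of
\eqref{eq:system} for some $\lambda_1,\lambda_2\in\R$.

\smallskip\noindent\textbf{Step 3: positivity.}
Since $u_i\in L^6$, the equation gives $\Delta u_i\in L^2_{\mathrm{loc}}$. Hence
$u_i\in H^2_{\mathrm{loc}}$ is locally H\"older continuous, and $u_i\in C^2$ by
Schauder theory. If $u_i\ge0$, then $-\Delta u_i+(|y|^2+|\lambda_i|)u_i\ge0$.
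As $u_i\not\equiv0$, the strong maximum principle gives $u_i>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem~\ref{thm:attained} provides a positive solution $u_\eps^-\in\cP_a^-$
with energy $d_\eps$, and $d_\eps=m_\eps$ by Proposition~\ref{prop:mp}.

Now let $u_\eps^-$ be any minimizers and put $r_\eps=r(u_\eps^-)$.
Lemma~\ref{lem:level} gives $\eps d_\eps\to m_0(\rho)$, and
Lemma~\ref{lem:barrier}(i) gives $0\le r_\eps\le d_\eps/\ell-1\to0$. By
\eqref{eq:EK},
\[
\eps K(u_\eps^-)=\frac{6\eps d_\eps}{1+5r_\eps}\to6m_0(\rho),\qquad
\eps W(u_\eps^-)=r_\eps\,\eps K(u_\eps^-)\to0 .
\]
This proves \eqref{eq:limits}.
\end{proof}

For the corollary, we apply Proposition~\ref{prop:key} to a weak limit combined
with its symmetrized remainder. The argument for the sign of the limit is
adapted from \cite{TSL}.

\begin{proof}[Proof of Corollary \ref{cor:compact}]
We may assume that the $v_n$ are almost minimizers. They are then bounded in
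$\cH^2$, and $B(v_n)\ge\frac45\ell$ by Lemma~\ref{lem:barrier}(i). Summing the
Sobolev inequality over the slabs $S_k=\R^2\times(k,k+1)$ gives
\[
\|v_n\|_4^4\le C\|v_n\|_{\cH^2}^2\sup_{k\in\mathbb Z}\|v_n\|_{L^4(S_k)}^2 .
\]
After translations in $z$, we may therefore assume that $\|v_n\|_{L^4(S_0)}$ is
bounded away from zero. Along a subsequence, $v_n\to V$ weakly in $\cH^2$ and
almost everywhere. The Rellich theorem and \eqref{eq:ytail} give convergence in
$L^4(S_0)$, so $V\ne0$.

Put $h_n=v_n-V$. For $X=K$, $W$, $B$ or either mass, we have
$X(v_n)=X(V)+X(h_n)+o(1)$. For the quadratic functionals this follows from weak
convergence. For $B$ it is the Br\'ezis-Lieb lemma \cite[Theorem~2]{BL}, which
applies to sequences that are bounded in $L^4$ and converge almost everywhere.
By Lemma~\ref{lem:compact}, we may assume that $h_n^*\to h$ weakly in $\cH^2$
and strongly in $L^4$. As in Step~1 above, we obtain
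$\|V_i\|_2^2+\|h_i\|_2^2\le a_i$, $K(V)+K(h)\le7\ell$, and
\[
F(t\star V)+F(t\star h)\le d_\eps-|a|-\frac\ell2(t-1)^2
\qquad\text{for all }t\ge\tfrac12 .
\]
By \eqref{eq:oplus} and \eqref{eq:monotone}, Proposition~\ref{prop:key} applies
to $w=V\oplus h$. So $w$ is a minimizer, and its components are continuous and
positive by Theorem~\ref{thm:attained}.

At $t=1$ we get $d_\eps-|a|=F(w)\le F(V)+F(h)\le d_\eps-|a|$. Equality must
then hold in \eqref{eq:oplus}, so $V_ih_j=0$ for all $i,j$. Consequently
$V_i/w_i\in H^1_{\mathrm{loc}}(\R^3)$ takes only the values $0,\pm1$, and is
therefore constant. Since $V\ne0$, one component of $V$ vanishes nowhere, which
forces $h=0$. Thus $V_i=\pm w_i$ for $i=1,2$, and $V$ is a minimizer. Finally,
$h_n^*\to0$ in $L^4$ implies $h_n\to0$ in $L^4$, so
$A(v_n)=2E(v_n)+2B(v_n)\to A(V)$. The masses of $v_n$ and $V$ agree, so
$\|v_n\|_{\cH^2}\to\|V\|_{\cH^2}$ and the convergence is strong.
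\end{proof}

\section{Conclusion}

We have obtained the existence, the minimax characterization and the small-mass
limits of the solution of \cite{TSL} by direct minimization. The equation is
used only after a minimizer has been found. Compactness comes from
symmetrization and from the comparison of \eqref{eq:gain} with \eqref{eq:cost}.
That comparison is strict because a tail of length $L$ has interaction energy
of order $L^{-1}$, while its axial kinetic energy is only of order $L^{-2}$.

Smallness of the masses enters the existence proof only through the two
conditions in \eqref{eq:small}. We have not tried to optimize the constants
there, and we do not determine the largest range of masses for which
$m_\eps=d_\eps$.

\end{document}
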